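\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Heights of curves and successive minima:\\ the optimal linear inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Consider a hermitian lattice $E$ of rank $N$ over the integers of a number field $K$, with logarithmic successive minima $\mu_1\leq\cdots\leq\mu_N$, and a smooth curve $X_K\subset{\mathbb P}(E_K^{\vee})$ embedded by a complete linear series of large degree. Continuing \cite{S1}, Soul\'e stated in \cite{S2}, Theorem~2, a lower bound for $\mu_{N+1-k}$ involving the height of $X_K$, the first minimum and the mean of the minima. He later found that the proof was circular, and gave a different inequality in an erratum \cite{S3}. The erratum does not decide whether the original statement holds.

\smallskip

\emph{That statement is false in general}, so it cannot be proved at full strength. It fails, for instance, in genus $2$ and degree $9$ with $k=2$. We prove it, with no error term, for every genus, degree and index $k$ for which it is true, and we find the best possible coefficient in all cases (Theorem~3). This comes from a criterion which decides the validity of every inequality of this shape (Theorem~2). The inequality of the erratum is another special case.

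\smallskip

The proof of the inequalities occupies \S\S2.4--2.6. It compares the self-intersections of the line bundles generated by the shortest vectors of $E$. This is Xiao's method for fibred surfaces \cite{X}; a related filtration was used on arithmetic surfaces by Yuan and Zhang \cite{YZ}. The use of Clifford's theorem and of a Newton polygon is due to Morrison \cite{Mo}, as in \cite{S1,S2,S3}. In contrast with \cite{S2,S3}, we need no change of basis, no asymptotic study of weights on $H^0(X_K,{\mathcal O}(m))$, no criterion of Gieseker and no theorem on linear projections. The theorem on projections in question (\cite{S2}, Theorem~1, due to Voisin) is not affected by the erratum. In Section~1, which is independent of the rest, we give it a short proof with an explicit bound.

\section{Non-birational projections}

In this section $C\subset{\mathbb P}^n$, $n\geq3$, is an integral complex curve of degree $d$ and geometric genus $\gamma$ which spans ${\mathbb P}^n$. Call a point $P\notin C$ \emph{exceptional} if the projection from $P$ is not birational on $C$. Segre proved that there are finitely many such points (see \cite{CC}), and Voisin bounded their number in terms of $d$; see also \cite{LS}, \S2. We use neither result. We start from the classical remark on coplanar tangents which underlies the trisecant lemma (\cite{H}, IV.3).

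\bigskip

\noindent{\bf Theorem 1.} {\it The number of exceptional points is at most $2\gamma+2d-6$, hence at most $d^2-d-4$.}

\bigskip

\noindent{\it Proof.} Let $P_1,\ldots,P_m$ be distinct exceptional points and $\pi_\alpha:C\to C_\alpha$ the projections onto the image curves. Choose a general point $q\in C$. It lies on no line $P_\alpha P_\beta$, each $C_\alpha$ is smooth at $\pi_\alpha(q)$, and $\pi_\alpha$ is \'etale over that point. Pick $q_\alpha\neq q$ in $C$ with $\pi_\alpha(q_\alpha)=\pi_\alpha(q)$. The $q_\alpha$ are smooth points of $C$. They are distinct, since the lines $qP_\alpha$ are distinct.

Let $T$ be the tangent line at $q$. As $\pi_\alpha$ is unramified at $q$, we have $P_\alpha\notin T$, so $q_\alpha\notin T$. The tangent lines at $q$ and $q_\alpha$ have the same projection from $P_\alpha$. Therefore the plane spanned by $T$ and $q_\alpha$ contains the tangent line at $q_\alpha$.

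Take a linear space $\Lambda\supset T$ of codimension $2$ containing no $q_\alpha$. The hyperplanes through $\Lambda$ define a nonconstant map from the normalization of $C$ to ${\mathbb P}^1$. Its degree is at most $d-2$, because all these hyperplanes are tangent at $q$. It ramifies at $q_\alpha$, because the hyperplane spanned by $\Lambda$ and $q_\alpha$ is tangent there. The Riemann--Hurwitz formula gives $m\leq2\gamma-2+2(d-2)$. Finally $2\gamma\leq(d-1)(d-2)$. \hfill$\Box$

\bigskip

The first bound is attained by an elliptic quartic in ${\mathbb P}^3$, which lies on four quadric cones.

\section{Height and minima}

\subsection{}

Let $E$ be a projective ${\mathcal O}_K$-module of rank $N$, with hermitian norms $\Vert\cdot\Vert_\sigma$ at the embeddings $\sigma:K\to{\mathbb C}$, compatible with complex conjugation. Put $\Vert v\Vert=\max_\sigma\Vert v\Vert_\sigma$. Denote by $\mu_i$ the least real number such that the vectors of $E$ of norm at most $e^{\mu_i}$ span a $K$-space of dimension at least $i$. Set $\mu=(\mu_1+\cdots+\mu_N)/N$.

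\subsection{}

Let $X_K\subset{\mathbb P}(E_K^\vee)$ be a smooth geometrically irreducible curve of genus $g$ and degree $d\geq2g+1$ such that $E_K=H^0(X_K,{\mathcal O}(1))$. Then $N=d+1-g$. Write $X$ for its closure in ${\mathbb P}(E^\vee)$, and $\bar L$ for the restriction of ${\mathcal O}(1)$ to $X$, with the metric $|\cdot|$ it inherits as a quotient of $E$. In particular $|v|\leq\Vert v\Vert$ everywhere, for $v\in E$. The height $h(X_K)$ is the arithmetic self-intersection number of $\bar L$ (\cite{BGS}, \S3.1).

\subsection{}

We write $x_+=\max(x,0)$, and we use the integers of \cite{S2}, \S2.3:
$$
f_i=\max\bigl(i-1,\ 2(i-1)-d+2g\bigr),\qquad 1\leq i\leq N .
$$
They form the sequence $0,1,2,\ldots,d-2g,\ d-2g+2,\ldots,d-2,d$. Given real numbers $c_1,\ldots,c_N\geq0$, put
$$
\Delta=\frac{h(X_K)}{[K:{\mathbb Q}]}+2d\,\mu_1+\sum_{j=1}^Nc_j\,(\mu_{N+1-j}-\mu_1).
$$

\bigskip

\noindent{\bf Theorem 2.} {\it Fix $g$, $d$ and $c_1,\ldots,c_N$. If
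\begin{equation}\label{crit}
\sum_{j=1}^Nc_j\,(f_i-f_j)_+\ \geq\ f_i^2\qquad\mbox{for all } i\leq N,
\end{equation}
then $\Delta\geq0$. Otherwise $\Delta$ is not bounded below, even when only the metric varies, on a fixed lattice with a fixed curve over ${\mathbb Q}$.}

\bigskip

Suppose now that $g\geq2$ and $2\leq k\leq N-3$, and consider the inequality
\begin{equation}\label{soule}
B(\mu_{N+1-k}-\mu)+\frac{h(X_K)}{[K:{\mathbb Q}]}+2d\,\mu\ \geq\ \bigl(2d-(N+1)B\bigr)(\mu-\mu_1)-C .
\end{equation}
Theorem~2 of \cite{S2} asserts (\ref{soule}) with $C=C(d)$ and with $B$ equal to
$$
B_k=\max_{2\leq i\leq N}\ \frac{h_{i,k}^2}{\sum_{j<i}(h_{i,k}-h_{j,k})},
$$
where $h_{i,k}=f_k$ for $k\leq i\leq N-2$, and $h_{i,k}=f_i$ for the other indices. Define
$$
T_i=\sum_{j<i}(f_i-f_j),\qquad
\beta_k=\max\Bigl(\frac{f_k^2}{T_k},\ \frac{d^2}{T_N+d-f_k}\Bigr).
$$

\bigskip

\noindent{\bf Theorem 3.} {\it
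{\rm a)} If $B\geq\beta_k$, then {\rm(\ref{soule})} holds with $C=0$. If $0\leq B<\beta_k$, it fails for every constant $C$.

\smallskip

{\rm b)} We have $B_k\geq\beta_k$ exactly when at least one of the following holds:
\begin{enumerate}
\item[\rm i)] $k\geq N-4$, or $k=N-5$ and $g\leq4$;
\item[\rm ii)] $f_k^2\,(T_N+d-f_k)\geq d^2\,T_k$.
\end{enumerate}
Thus Theorem~2 of {\rm\cite{S2}} is true, with $C=0$, in these cases, and false in all others. In particular it is false whenever $k\leq N-6$ and $f_k\leq d/2$.}

\bigskip

When $k-1\leq d-2g$, condition ii) reads $(d-k+1)(2k-2-d)\geq2g^2(k-1)$, by formula (\ref{T}) below.

\smallskip

Our last statement is Theorem~1 of \cite{S3}, with its error term $c(d)$ removed.

\bigskip

\noindent{\bf Corollary.} {\it For $1\leq s<t\leq N-2$, let $J=\{1,\ldots,s\}\cup\{t,\ldots,N\}$ and
$$
A=\max_{i\in J,\ i\geq2}\ \frac{f_i^2}{\sum_{j\in J}(f_i-f_j)_+}.
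$$
Then
$$
\frac{h(X_K)}{[K:{\mathbb Q}]}+2d\,\mu_1+A\sum_{j\in J}(\mu_{N+1-j}-\mu_1)\geq0,
$$
and no smaller coefficient can replace $A$.}

\subsection{}

We recall the facts from arithmetic intersection theory that we need (\cite{BGS}, \S\S2.3, 3.1, 3.2). Let $Y$ be an integral projective flat ${\mathcal O}_K$-scheme with generic fibre $X_K$. Write hermitian line bundles on $Y$ additively, and let $\bar M\cdot\bar D$ be their intersection number divided by $[K:{\mathbb Q}]$. This pairing is symmetric, bilinear and invariant under birational pull-back. For a nonzero section $\xi$ of $D$,
\begin{equation}\label{int}
[K:{\mathbb Q}]\ \bar M\cdot\bar D=\widehat\deg\,(\bar M\mid{\rm div}\,\xi)-\int_{Y({\mathbb C})}\log|\xi|\ c_1(\bar M).
\end{equation}

Say that $\bar M$ is \emph{nef} if $c_1(\bar M)\geq0$ and $\widehat\deg\,(\bar M\mid Z)\geq0$ for every integral curve $Z\subset Y$. The inequality for $Z$ holds as soon as $M$ has a section which is not identically zero on $Z$ and has norm at most $1$ on $Z({\mathbb C})$. When $Z$ is vertical, the condition on the norm is empty.

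\bigskip

\noindent{\bf Lemma.} {\it Let $\bar M$ and $\bar M'$ be nef, and let $b\in{\mathbb R}$. If there is a nonzero morphism $M'\to M$ of norm at most $e^{-b}$ everywhere, then}
$$
\bar M^2-\bar M'^2\ \geq\ b\,(\deg M_K+\deg M'_K).
$$

\noindent{\it Proof.} The left side is $(\bar M+\bar M')\cdot(\bar M-\bar M')$. Apply (\ref{int}) to the given section of $M-M'$. The first term is nonnegative, and $-\log|\xi|\geq b$ is integrated against a positive measure of mass $[K:{\mathbb Q}](\deg M_K+\deg M'_K)$. \hfill$\Box$

\subsection{}

We begin the proof of Theorem~2. Put $a_i=\mu_{N+1-i}$, so that $a_1\geq\cdots\geq a_N$. Take $K$-independent vectors $x_i\in E$ with $\Vert x_i\Vert=e^{a_i}$.

For each $i$, the sections $x_i,\ldots,x_N$ of $L$ have a base ideal on $X$. Let $Y\to X$ be the blow-up of the product of these ideals. It does not change the generic fibre, which is a smooth curve. On $Y$, the sections $x_i,\ldots,x_N$ generate an invertible subsheaf $M_i$ of $L$, and
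$$
L\supset M_1\supset\cdots\supset M_N .
$$
Fix an integer $p\geq1$. (Taking $p=1$ would only cost an error term $d\log N$.) Give $M_i$ the smooth metric for which a local generator $\xi$ has norm
$$
|\xi|_i=e^{-a_i}\Bigl(\sum_{j\geq i}\bigl|e^{-a_j}x_j/\xi\bigr|^{2p}\Bigr)^{-1/2p}.
$$
Also let $\bar M_0$ be $L$ with the metric $e^{-a_1}|\cdot|$. Then
$$
\bar M_0^2=\frac{h(X_K)}{[K:{\mathbb Q}]}+2d\,a_1,\qquad \bar M_N^2=0 .
$$
The first equality follows from (\ref{int}). The second holds because $x_N$ trivializes $M_N$ and $|x_N|_N=1$.

All these bundles are nef. Their curvature is nonnegative, since the logarithm of a sum of squared moduli of holomorphic functions is subharmonic. For $i\geq1$, the bundle $M_i$ is generated by the $x_j$, $j\geq i$, and $|x_j|_i\leq e^{a_j-a_i}\leq1$. The bundle $M_0$ is generated by $E$, which settles vertical curves. On a horizontal curve some $x_j$ does not vanish identically, and $e^{-a_1}|x_j|\leq1$.

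Next, the degree $d_i$ of $M_i$ on $X_K$ satisfies
$$
d_i\geq d-f_i\qquad(1\leq i\leq N).
$$
Indeed, this bundle has $N+1-i$ independent sections. If it is nonspecial, Riemann--Roch gives $d_i\geq d-(i-1)$. If it is special, Clifford's theorem gives $d_i\geq2(N-i)=2d-2g-2(i-1)$. Note that $d_1=d$.

The inclusion $M_1\subset M_0$ has norm at most $N^{1/2p}$, because $|x_j|\leq e^{a_j}$. For $1\leq i<j$, the inclusion $M_j\subset M_i$ has norm at most $e^{a_j-a_i}$, because the sum defining $|\cdot|_j$ is part of the one defining $|\cdot|_i$. By the Lemma,
$$
\bar M_0^2-\bar M_1^2\geq-\frac{d\log N}{p},\qquad
\bar M_i^2-\bar M_j^2\geq(a_i-a_j)(2d-f_i-f_j).
$$
Add these inequalities along any chain $1=i_0<\cdots<i_\ell=N$, and let $p\to\infty$. With $r_j=a_j-a_N$, the result is
\begin{equation}\label{chain}
\frac{h(X_K)}{[K:{\mathbb Q}]}+2d\,\mu_1+\sum_{\nu=0}^{\ell-1}(r_{i_\nu}-r_{i_{\nu+1}})(f_{i_\nu}+f_{i_{\nu+1}})\ \geq\ 0 .
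\end{equation}

\subsection{}

Let $\varphi$ be the largest convex function on $[0,d]$ such that $\varphi(f_j)\leq r_j$ for all $j$. Its graph is a polygon from $(0,r_1)$ to $(d,0)$, with vertices among the points $(f_j,r_j)$. Use the indices of these vertices as the chain. Cutting the region under the graph into horizontal trapezoids, we see that the sum in (\ref{chain}) equals $2\int_0^d\varphi$.

Since $\varphi$ is convex, nonnegative and zero at $d$, it can be written
$$
\varphi(x)=\sum_{i=2}^N\lambda_i\,(f_i-x)_+\qquad\mbox{with }\lambda_i\geq0 .
$$
If (\ref{crit}) holds, then
$$
2\int_0^d\varphi=\sum_i\lambda_if_i^2\ \leq\ \sum_jc_j\,\varphi(f_j)\ \leq\ \sum_jc_j\,r_j .
$$
Together with (\ref{chain}), this gives $\Delta\geq0$.

\subsection{}

Suppose now that (\ref{crit}) fails for an index $i$; necessarily $i\geq2$. We let the metric degenerate along the flag of a hyperelliptic Weierstrass point. The computation is an analytic form of the evaluation of a Chow weight by a Newton polygon (\cite{Mu}, \cite{Mo}).

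Let $X_{\mathbb Q}$ be the smooth projective curve with affine equation $v^2=u^{2g+1}+1$, and $P$ its point at infinity. Embed it by the very ample bundle ${\mathcal O}(dP)$. The functions $u^n$ and $u^nv$ have poles of order $2n$ and $2n+2g+1$ at $P$. Those with a pole of order at most $d$ form a basis $x_1,\ldots,x_N$ of $H^0({\mathcal O}(dP))$. We can number it so that the section $x_j$ vanishes at $P$ to order exactly $f_j$.

Put $E=\bigoplus{\mathbb Z}x_j$ and $r_j=(f_i-f_j)_+$. For $\tau\geq0$, declare the $x_j$ orthogonal, with $\Vert x_j\Vert=e^{\tau r_j}$. Then $\mu_{N+1-j}=\tau r_j$ and $\mu_1=0$. If $h_\tau$ denotes the height of the curve, we have
$$
\Delta=h_\tau+\tau\sum_jc_j\,(f_i-f_j)_+ .
$$
So it is enough to prove that
\begin{equation}\label{slope}
\limsup_{\tau\to\infty}\ h_\tau/\tau\ \leq\ -f_i^2 .
\end{equation}

Let $|\cdot|_\tau$ be the metric induced on $L$, and $\omega_\tau\geq0$ its Chern form. Then $|\cdot|_\tau=e^{w_\tau}|\cdot|_0$, where
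$$
e^{-2w_\tau}=\sum_je^{-2\tau r_j}|x_j|_0^2\ \leq\ \sum_j|x_j|_0^2=1 .
$$
Thus $w_\tau\geq0$. By (\ref{int}), for any open set $U\subset X({\mathbb C})$,
\begin{equation}\label{var}
h_\tau=h_0-\int_{X({\mathbb C})}w_\tau\,(\omega_0+\omega_\tau)\ \leq\ h_0-\int_Uw_\tau\,\omega_\tau .
\end{equation}

Choose a coordinate $z$ centered at $P$ and a local generator $\xi$ of $L$. Write $x_j=z^{f_j}b_j(z)\,\xi$, with $b_j(0)\neq0$. Fix $R>0$, set $z=e^{-\tau}\zeta$, and for large $\tau$ let $U$ be the disc $|\zeta|<R$. The vector $F_\tau(\zeta)\in{\mathbb C}^N$ with coordinates
$$
e^{\tau(f_i-r_j)}\,x_j/\xi=e^{-\tau(f_j-f_i)_+}\,\zeta^{f_j}\,b_j(e^{-\tau}\zeta)
$$
converges, uniformly on every bounded disc, to
$$
F(\zeta)=\bigl(b_1(0)\zeta^{f_1},\ldots,b_i(0)\zeta^{f_i},0,\ldots,0\bigr).
$$
As $f_1=0$, this limit vanishes nowhere. Since $e^{-w_\tau}=e^{-\tau f_i}\Vert F_\tau\Vert\,|\xi|_0$, we get $w_\tau=\tau f_i+O(1)$ uniformly on $U$.

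Moreover $\omega_\tau$ is the pull-back by $F_\tau$ of the Fubini--Study form $\omega$. Hence $\int_U\omega_\tau$ tends to $m(R)=\int_{|\zeta|<R}F^*\omega$, and (\ref{var}) gives $\limsup h_\tau/\tau\leq-f_i\,m(R)$. Finally $m(R)\to f_i$ as $R\to\infty$, because $F$ defines a map ${\mathbb P}^1\to{\mathbb P}^{N-1}$ under which ${\mathcal O}(1)$ pulls back to a bundle of degree $f_i$. This proves (\ref{slope}), and Theorem~2. \hfill$\Box$

\bigskip

\noindent{\bf Example.} Take $g=2$, $d=9$ and $k=2$. Then $N=8$,
$$
(f_j)=(0,1,2,3,4,5,7,9),\qquad(h_{j,2})=(0,1,1,1,1,1,7,9),
$$
and $B_2=\max(1,\frac{49}{37},\frac{81}{51})=\frac{81}{51}$. With $i=8$, the metrics above have $\mu_1=0$, $\mu_7=8\tau$ and $8\mu=41\tau$. Theorem~2 of \cite{S2} would give $h_\tau\geq-\frac{49}{51}\cdot81\,\tau-C$, whereas $h_\tau\leq-81\,\tau+o(\tau)$.

\subsection{}

We turn to Theorem~3. The difference between the two sides of (\ref{soule}) is $\Delta+C$, for the weights $c_k=2B$ and $c_j=B$, $j\neq k$. For these weights (\ref{crit}) becomes
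\begin{equation}\label{critB}
B\,\bigl(T_i+(f_i-f_k)_+\bigr)\geq f_i^2,\qquad2\leq i\leq N .
\end{equation}
Let $\alpha=\frac12(f_i-d+2g)_+$. The integers of $[0,f_i]$ missing from the sequence $(f_j)$ are at distances $1,3,\ldots,2\alpha-1$ from $f_i$. Consequently
\begin{equation}\label{T}
T_i=\tfrac12f_i(f_i+1)-\alpha^2 .
\end{equation}
In other words $T_i/f_i^2=q(1/f_i)$ for $i\geq2$, where
$$
q(y)=\tfrac12(1+y)-\tfrac14\bigl(1-(d-2g)y\bigr)_+^2
$$
is increasing and concave. So (\ref{critB}) says that $B\,Q(1/f_i)\geq1$, with
$$
Q(y)=q(y)+(y-f_ky^2)_+ .
$$
The function $Q$ is concave on $[1/d,1/f_k]$ and increasing on $[1/f_k,1]$. Its minimum on $[1/d,1]$ is therefore attained at $1/d$ or at $1/f_k$, and equals $1/\beta_k$. Hence (\ref{critB}) is equivalent to $B\geq\beta_k$, and a) follows from Theorem~2.

\smallskip

To prove b), put $D=\sum_{j=k+1}^{N-2}(f_j-f_k)$. The quotient of index $i$ in the definition of $B_k$ is $f_i^2/T_i$ for $i\leq k$, it is $f_k^2/T_k$ for $k\leq i\leq N-2$, and it is $f_i^2/(T_i+D)$ for $i\geq N-1$. Since $q(y)$ and $q(y)+Dy^2$ increase with $y>0$,
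$$
B_k=\max\Bigl(\frac{f_k^2}{T_k},\ \frac{d^2}{T_N+D}\Bigr).
$$
Thus $B_k\geq\beta_k$ if and only if ii) holds or $D\leq d-f_k$. As $f_{N-2}=d-4$, the last condition means
$$
\sum_{j=k+1}^{N-3}(f_j-f_k)\leq4 .
$$
This sum is at most $2$ for $k\geq N-4$, and at least $6$ for $k\leq N-6$. For $k=N-5$ it equals $3$, $4$ or $6$ according as $g\leq3$, $g=4$ or $g\geq5$. So the condition is i).

Finally, ii) means $Q(1/f_k)\leq Q(1/d)$. It fails when $f_k\leq d/2$, since
$$
Q(1/f_k)-Q(1/d)\ >\ \frac1{2f_k}-\frac3{2d}+\frac{f_k}{d^2}=\frac{(d-f_k)(d-2f_k)}{2f_k\,d^2}.
$$
This completes the proof of Theorem~3. \hfill$\Box$

\subsection{}

For the Corollary, take $c_j=A$ for $j\in J$ and $c_j=0$ otherwise. By definition, $A$ is the least coefficient for which (\ref{crit}) holds at all $i\in J$. On the interval $[f_s,f_t]$ the function $A\sum_{j\in J}(x-f_j)_+$ is affine, and it is at least $x^2$ at both ends. It is then at least $x^2$ throughout, so (\ref{crit}) also holds for $s<i<t$. Both assertions now follow from Theorem~2. \hfill$\Box$

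\end{document}
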